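\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mdframed,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}[2]{\mathsf{KL}(#1\,\|\,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{High-accuracy constrained sampling\\ under relative smoothness alone}
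\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be strongly convex and smooth relative to a mirror map, with condition number $\kappa$. We show that $\exp(-V)$ can be sampled to accuracy $\eps$ in KL divergence with $\tO(\kappa d)$ gradient queries, from a cold start and with polylogarithmic dependence on $1/\eps$. The mirror map is an arbitrary function of Legendre type. In particular, we use neither self-concordance nor relative Lipschitzness, both of which are required by the theorem of Ahn and Chewi and by its high-accuracy successors. The dimension dependence improves to $d^{2/3}$ for every self-concordant mirror map, and to $\sqrt d$ for the logarithmic barrier of any polytope, again with no Lipschitz assumption. All three results extend to convex potentials. A key ingredient is a new inequality showing that the log-Laplace proximal sampler contracts in the Bregman transport cost.
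\end{abstract}

\section{Introduction}

We study the problem of sampling from a density $\pi\propto\exp(-V)$ on an open convex set $\sQ\subseteq\R^d$, where $V$ is convex and can be accessed only through its gradient. The geometry of the problem is described by a known mirror map $\phi$ on $\sQ$, and $V$ is $\alpha$-convex and $\beta$-smooth relative to $\phi$.

In optimization, this is all that one needs to assume. Mirror descent converges linearly, at a rate governed by $\kappa:=\beta/\alpha$, whatever the mirror map may be~\cite{BBT17,LFN18}. The corresponding process for sampling is the mirror-Langevin diffusion~\cite{ZPFP20,CLLMRS20},
\begin{align}\tag{$\mathsf{MLD}$}\label{eq:mld}
\dd Y_t=-\nabla V(X_t)\,\dd t+\sqrt2\,[\nabla^2\phi(X_t)]^{1/2}\,\dd B_t,\qquad X_t=\nabla\phi^\star(Y_t).
\end{align}
Its rate of convergence is just as insensitive to $\phi$. The known guarantees for algorithms are not.

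\medskip\noindent\textbf{Technical motivation.}
Ahn and Chewi~\cite{AC21} proved that a splitting scheme for~\ref{eq:mld} reaches accuracy $\eps$ in KL divergence after
\begin{align}\label{eq:AC}
\tO\Bigl(\frac{(\beta+2ML)\,d}{\alpha\eps}\Bigr)\quad\text{queries if }\alpha>0,\qquad
O\Bigl(\frac{(\beta+2ML)\,d\,D}{\eps^2}\Bigr)\quad\text{queries if }\alpha=0.
\end{align}
Here $D$ is the initial Bregman transport cost, $\phi$ is assumed to be $M$-self-concordant, and $V$ is assumed to be $L$-Lipschitz relative to $\phi$. The dependence on $\eps$ has since been made polylogarithmic, by Srinivasan, Wibisono and Wilson~\cite{SWW24} and recently by Chen, Chewi, Rakhlin and Zhang~\cite{CCRZ26}. Both works keep the two additional hypotheses.

These hypotheses are restrictive. The entropy is not self-concordant, and a Gamma density is not Lipschitz relative to $-\log x$. Even when $L$ is finite, it often grows with the dimension. This leads to our main question.
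\begin{center}
\emph{Do relative convexity and relative smoothness suffice for sampling, as they do for optimization?}
\end{center}

\noindent\textbf{Our contributions.}
We show that they do. For every mirror map of Legendre type, $\tO(\beta d/\alpha)$ gradient queries suffice when $\alpha>0$, and $\tO(\beta dD/\eps)$ suffice when $\alpha=0$ (Theorem~\ref{thm:general}). Compared with~\eqref{eq:AC}, both additional hypotheses and a factor $1/\eps$ are removed. The mirror map need not be twice differentiable, so~\ref{eq:mld} need not even be defined.

When $\phi$ is self-concordant, we obtain bounds that are sublinear in $d$ and still free of $L$ (Theorems~\ref{thm:sc} and~\ref{thm:ridge}). Table~\ref{tab} summarizes the strongly convex case. Like~\cite{AC21,CCRZ26}, we count queries to $\nabla V$ and treat operations involving only $\phi$ as exact. Our algorithms are different from the one in~\cite{AC21}.

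\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
 & Mirror map & Needs $L<\infty$ & Queries, up to logarithms\\
\midrule
\cite{AC21} & self-concordant & yes & $(\beta+ML)\,d/(\alpha\eps)$\\
\cite{SWW24,CCRZ26} & self-concordant & yes & depend on $M$ and $L$\\
Theorem~\ref{thm:general} & arbitrary & no & $\beta d/\alpha$\\
Theorem~\ref{thm:sc} & self-concordant & no & $(\beta\sqrt d+(\beta Md)^{2/3})/\alpha$\\
Theorem~\ref{thm:ridge} & barrier of a polytope & no & $(\beta+1)\sqrt d/\alpha$\\
\bottomrule
\end{tabular}
\caption{Guarantees for $\alpha>0$. All rows but the first are polylogarithmic in $1/\eps$.}\label{tab}
\end{table}

Theorem~\ref{thm:general} rests on two facts. First, after scaling by $\lambda$, every mirror map is within $\tO(d)$ of a log-Laplace transform on the region that carries $\pi$. Second, the proximal sampler associated with a log-Laplace transform satisfies an exact analogue of the Bregman proximal inequality (Theorem~\ref{thm:evi}). For Theorems~\ref{thm:sc} and~\ref{thm:ridge} we simulate~\ref{eq:mld} by rejection sampling, and we use time reversal in place of the Lipschitz assumption.

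\medskip\noindent\textbf{Other related works.}
Further analyses of mirror-Langevin discretizations appear in~\cite{ZPFP20,Jia21,LTVW22}, under additional conditions on the geometry or the target. The proximal sampler is due to Lee, Shen and Tian~\cite{LST21}; see~\cite{CCSW22} for its Euclidean theory. Its log-Laplace version was introduced by Gopi, Lee, Liu, Shen and Tian~\cite{GLLST23}. Gu, Shi and Tian~\cite{GST26} proved its convergence in $\chi^2$ divergence, which is most effective from a warm start. In these two works, the geometry is itself given by a log-Laplace transform.

Rejection sampling of diffusion paths goes back to~\cite{BR05}. Gradient-only rejection sampling was developed in~\cite{CCDR26}, and its use for~\ref{eq:mld} is the idea of~\cite{CCRZ26}, the work closest to Theorems~\ref{thm:sc} and~\ref{thm:ridge}. In the Euclidean case, dimension dependence better than $\sqrt d$ is now known~\cite{CCRZ26,Ope26}.

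\section{The algorithms}

\subsection{Background}

\noindent\underline{\textbf{Mirror maps}.}
Throughout, $\phi$ is a convex function of Legendre type~\cite[\S26]{Roc70} and $\sQ$ is the interior of its domain. The potential $V:\sQ\to\R$ is differentiable, and $\exp(-V)$ is integrable. For a differentiable function $W$ we write
\[
D_W(x,z):=W(x)-W(z)-\ip{\nabla W(z)}{x-z}.
\]
We fix a starting point $x_0\in\sQ$. Subtracting an affine function from $\phi$, we may assume $\phi=D_\phi(\cdot,x_0)\ge0$.

\medskip\noindent\underline{\textbf{Self-concordance}.}
When $\phi$ is $C^3$ with $H:=\nabla^2\phi\succ0$, put $\|u\|_x:=\|H(x)^{1/2}u\|$ and $\|w\|_{x,*}:=\|H(x)^{-1/2}w\|$. We call $\phi$ \emph{$M$-self-concordant} if it tends to $\infty$ at $\partial\sQ$ and $|\nabla^3\phi(x)[u,u,u]|\le2M\|u\|_x^3$. The relative Lipschitz constant, which we never use, is $L:=\sup_x\|\nabla V(x)\|_{x,*}$.

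\medskip\noindent\underline{\textbf{Optimal transport}.}
The Bregman transport cost is $\cD_W(\mu,\nu):=\inf\E D_W(X,Z)$, where the infimum is over couplings of $X\sim\mu$ and $Z\sim\nu$.

\medskip\noindent\underline{\textbf{Notation}.}
We write $\osc_Kg:=\sup_Kg-\inf_Kg$, and $\pi_K$ is $\pi$ conditioned on $K$. A convex body is a compact convex set with nonempty interior. The letters $c,C$ denote positive universal constants.

\subsection{Two samplers}\label{sec:alg}

The first sampler works for any $\phi$. Given $\lambda>0$, define
\begin{align}\label{eq:psi}
\psi(x):=\log\int\exp\bigl(\ip xy-\lambda\phi^\star(y/\lambda)\bigr)\,\dd y,\qquad
p_x(y):=\exp\bigl(\ip xy-\lambda\phi^\star(y/\lambda)-\psi(x)\bigr).
\end{align}
The function $\psi$ is finite, smooth and convex on $\sQ$, and $p_x$ is a probability density. We choose a convex body $K\subset\sQ$ that carries most of $\pi$, and a number $a\ge\alpha$. We then replace $V$ by
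\begin{align}\label{eq:U}
U:=V-\alpha\phi+\frac a\lambda\,\psi,
\end{align}
which is $(a/\lambda)$-convex relative to $\psi$. Note that $U-V$ is known without any query.

\begin{mdframed}
\textbf{The mirror proximal sampler ($\mathsf{MPS}$).} Start at a point $X_0\in K$ and repeat $N$ times:
\begin{align}\tag{$\mathsf{MPS}$}\label{eq:mps}
Y_k\sim p_{X_k},\qquad X_{k+1}\sim q_{Y_k},\qquad\text{where }q_y\propto\exp\bigl(\ip y\cdot-\psi-U\bigr)\mathbf 1_K.
\end{align}
Output $X_N$ with probability $\exp\bigl((U-V)(X_N)-\max_K(U-V)\bigr)$. Otherwise start again.
\end{mdframed}

The draw from $q_y$ is implemented exactly in Appendix~\ref{app:backward}. The second sampler, for self-concordant $\phi$, is specified fully in Appendix~\ref{app:sim}.

\begin{mdframed}
\textbf{The windowed diffusion sampler.} At the current point $x$, query $\nabla V(x)$. Propose a path of~\ref{eq:mld} with the drift frozen at $-\nabla V(x)$. Stop it at time $h$, or earlier if it has moved too fast in the geometry of $\phi$. Accept or reject this path using $O(1)$ further queries on average. Repeat from the endpoint of the accepted path.
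\end{mdframed}

\noindent\textbf{Practicality.}
Our results concern query complexity. Operations that involve only $\phi$ and gradients already received are treated as exact and free. These include evaluating $\psi$, sampling from known log-concave densities, and simulating a mirror diffusion with constant drift together with its path integrals. This is a larger set of operations than the driftless diffusion used in~\cite{AC21}. We do not bound the arithmetic cost.

\section{Query complexity bounds}

Our first theorem has a single hypothesis on $V$.

\begin{assumption}[Relative convexity and smoothness]\label{as:rel}
There are $0\le\alpha\le\beta<\infty$, with $\beta>0$, such that $\alpha D_\phi\le D_V\le\beta D_\phi$ on $\sQ\times\sQ$.
\end{assumption}

Fix $\eps\in(0,1/2]$. The algorithms are given $\alpha$, $\beta$, $x_0$ and a radius $R\ge1/\beta$ such that
\begin{align}\label{eq:R}
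\pi\{D_\phi(\cdot,x_0)>R\}\le\eps/8.
\end{align}
By Markov's inequality, one can always take $R=\max\{8D/\eps,1/\beta\}$ with $D:=\cD_\phi(\pi,\delta_{x_0})$. Set
\[
\boxed{\bar\alpha:=\alpha+1/R.}
\]
If $\alpha>0$, then $1/\bar\alpha\le1/\alpha$, and $R$ enters our bounds only through logarithms. If $\alpha=0$, then $1/\bar\alpha=R$. Below, $\tO$ hides powers of $\log(2d\beta R/\eps)$, and in Theorem~\ref{thm:ridge} also of $\log(2m)$.

\begin{theorem}[Arbitrary mirror maps]\label{thm:general}
Under Assumption~\ref{as:rel}, for suitable $K,\lambda,N$ and $a=\bar\alpha$, the output law $\widehat\mu$ of~\ref{eq:mps} satisfies $\KL{\widehat\mu}\pi\le\eps$. The expected number of gradient queries is
\[
O\Bigl(\frac{\beta d}{\bar\alpha}\,\log^3\frac{2d\beta R}\eps\Bigr).
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:general}.\end{proof}

Regularity of $\phi$ is therefore unnecessary. It does, however, improve the dependence on the dimension.

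\begin{assumption}[Self-concordance]\label{as:sc}
The mirror map is $M$-self-concordant for a known $M>0$, and $V$ is $C^2$.
\end{assumption}

\begin{theorem}[Self-concordant mirror maps]\label{thm:sc}
Under Assumptions~\ref{as:rel} and~\ref{as:sc}, one can sample from a law $\widehat\mu$ with $\KL{\widehat\mu}\pi\le\eps$ using an expected number of gradient queries
\[
\tO\Bigl(\frac{\beta\sqrt d+(\beta Md)^{2/3}}{\bar\alpha}\Bigr).
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:sc}.\end{proof}

\begin{assumption}[Ridge form]\label{as:ridge}
Up to an affine function, $\phi(x)=\sum_{j=1}^m\varphi_j(\ip{a_j}x)$, where each $\varphi_j$ is an $M$-self-concordant function on an open interval.
\end{assumption}

This covers the logarithmic barrier of any polyhedron that contains no line (with $M=1$), and the sum of such a barrier and a convex quadratic.

\begin{theorem}[Ridge-form mirror maps]\label{thm:ridge}
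Under Assumptions~\ref{as:rel}--\ref{as:ridge}, the bound of Theorem~\ref{thm:sc} can be replaced by
\[
\tO\Bigl(\frac{\beta\sqrt d+M^2}{\bar\alpha}+M\sqrt{\frac d{\bar\alpha}}\Bigr),\qquad\text{which is at most}\qquad\tO\Bigl(\frac{(\beta+M^2)\sqrt d}{\bar\alpha}\Bigr).
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:sc}.\end{proof}

\begin{remark}[Comparison with~\cite{AC21}]
For a point initialization, Theorem~\ref{thm:general} improves the KL guarantees of both smooth theorems in~\cite{AC21}. When $\alpha=0$, it is moreover polylogarithmic in $1/\eps$ whenever $D_\phi(\cdot,x_0)$ has exponential tails under $\pi$, since $R$ then grows only logarithmically. We do not treat the non-smooth case $\beta=\infty$.
\end{remark}

\begin{remark}[Comparison with~\cite{CCRZ26}]\label{rmk:ccrz}
The guarantee of~\cite[\S5]{CCRZ26} involves the effective dimension $\bar d=(\beta+2LM)d+L^2$. It is thus unavailable if $M$ or $L$ is infinite, and the parameter $L$ can be costly even when it is finite. Let $\phi$ be the logarithmic barrier of a simplex, and let $\alpha,\beta$ be of order one. Along a ray into a vertex, the directional derivative of $V-\alpha\phi$ is bounded below, which forces $L\ge\alpha\sqrt d$. Hence $\bar d\gtrsim d^{3/2}$, and~\eqref{eq:AC} is at least of order $d^{3/2}/\eps$. Theorem~\ref{thm:ridge} gives $\tO(\sqrt d)$, which is smaller even than $\bar d^{1/2}$. When $L$ is small, bounds that exploit it can be better than ours.
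\end{remark}

\begin{remark}[What is not proved]
The statement one would most like is the bound $\tO(\kappa\sqrt d)$, or better, for \emph{every} mirror map. We have neither proved nor disproved it, and we do not claim that our exponents are optimal. See Appendix~\ref{app:open}.
\end{remark}

\section{Contraction of the proximal sampler in the Bregman transport cost}\label{sec:evi}

In this section, $\nu$ is any nonzero measure on $\R^d$ whose log-Laplace transform $\psi(x)=\log\int e^{\ip xy}\nu(\dd y)$ is finite on an open convex neighborhood of a convex body $K$. We put $p_x(\dd y):=e^{\ip xy-\psi(x)}\nu(\dd y)$. Let $U$ be convex and differentiable on the same neighborhood, and let $\widetilde\pi\propto e^{-U}\mathbf 1_K$.

We use the following transport inequality of Bobkov and Ledoux~\cite{BL00} and Cordero-Erausquin~\cite{CE17}; compare~\cite[Corollary 1]{AC21}. The version on a convex body is proved in Appendix~\ref{app:aux}.

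\begin{lemma}\label{lem:transport}
Let $W$ be convex and differentiable near $K$, and let $q\propto e^{-W}\mathbf 1_K$. Then $\cD_W(\sigma,q)\le\KL\sigma q$ for every probability measure $\sigma$ on $K$.
\end{lemma}

\begin{theorem}[Proximal inequality]\label{thm:evi}
Let $\mu$ be a probability measure on $K$, and let $\mu^+$ be its image under one iteration of~\eqref{eq:mps}. Then
\[
\KL{\mu^+}{\widetilde\pi}+\cD_{U+\psi}(\widetilde\pi,\mu^+)\le\cD_\psi(\widetilde\pi,\mu).
\]
\end{theorem}
\begin{proof}
Let $(X^\star,X)$ be an optimal coupling for $\cD_\psi(\widetilde\pi,\mu)$, and draw $Y\sim p_X$. We compare the law $\gamma$ of $(X^\star,Y)$ with $\gamma^\star(\dd x,\dd y):=\widetilde\pi(\dd x)\,p_x(\dd y)$, applying the chain rule in both orders.

The two measures have the same first marginal. Since $p_x$ has mean $\nabla\psi(x)$, we have $\KL{p_x}{p_{x^\star}}=D_\psi(x^\star,x)$. Convexity of the KL divergence then gives
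\[
\KL\gamma{\gamma^\star}\le\E\,\KL{p_X}{p_{X^\star}}=\cD_\psi(\widetilde\pi,\mu).
\]
Next, let $\gamma_y$ be the law of $X^\star$ given $Y=y$. The corresponding conditional law under $\gamma^\star$ is $q_y$, so
\[
\KL\gamma{\gamma^\star}=\KL{\gamma^Y}{(\gamma^\star)^Y}+\E\,\KL{\gamma_Y}{q_Y}.
\]
The kernel $q$ maps the two $Y$-marginals to $\mu^+$ and $\widetilde\pi$. By data processing, the first term is at least $\KL{\mu^+}{\widetilde\pi}$. For every $y$, the potential of $q_y$ has Bregman divergence $D_{U+\psi}$. By Lemma~\ref{lem:transport} and the joint convexity of transport costs, the second term is at least
\[
\E\,\cD_{U+\psi}(\gamma_Y,q_Y)\ge\cD_{U+\psi}(\E\gamma_Y,\E q_Y)=\cD_{U+\psi}(\widetilde\pi,\mu^+).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:evi}
If $D_U\ge\delta D_\psi$ on $K\times K$ for some $\delta\ge0$, then the laws $\mu_k$ of the iterates satisfy
\[
\KL{\mu_N}{\widetilde\pi}\le\frac{\cD_\psi(\widetilde\pi,\mu_0)}{\sum_{k=0}^{N-1}(1+\delta)^k}.
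\]
\end{corollary}
\begin{proof}
We have $\KL{\mu_{k+1}}{\widetilde\pi}+(1+\delta)\cD_\psi(\widetilde\pi,\mu_{k+1})\le\cD_\psi(\widetilde\pi,\mu_k)$. Multiply by $(1+\delta)^k$ and sum, noting that $\KL{\mu_k}{\widetilde\pi}$ is nonincreasing in $k$.
\end{proof}

For quadratic $\psi$, rates of this kind are in~\cite{LST21,CCSW22}. Gu, Shi and Tian~\cite{GST26} ask for an entropic form of their $\chi^2$ theorem, in order to dispense with warm starts. For relatively log-concave targets on a convex body, Corollary~\ref{cor:evi} gives KL convergence from any initial point. It does not assert that the KL divergence contracts at each step.

\section{Application to linear inverse problems on the orthant}

We take two standard examples of relative smoothness from~\cite{BBT17}. Let $\sQ=(0,\infty)^d$, and let the vectors $b_i\neq0$ have nonnegative entries.

Suppose first that we observe Poisson counts $n_i$ with means $\ip{b_i}x$, and that the coordinates of $x$ have independent $\mathrm{Gamma}(s+1,1)$ priors with $s>0$. The posterior has potential
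\[
V(x)=\sum_i\bigl(\ip{b_i}x-n_i\log\ip{b_i}x\bigr)+\sum_j(x_j-s\log x_j).
\]
Take $\phi=-\sum_j\log x_j$. Since $\ip{b_i}u^2/\ip{b_i}x^2\le\sum_ju_j^2/x_j^2$, Assumption~\ref{as:rel} holds with $\alpha=s$ and $\beta=s+n$, where $n=\sum_in_i$. On the other hand, $x_j\partial_jV(x)\to\infty$ as $x_j\to\infty$. So $L=\infty$, and none of~\cite{AC21,SWW24,CCRZ26} applies. Theorem~\ref{thm:ridge} gives a sample after $\tO((1+s+n)\sqrt d/s)$ gradient evaluations.

Next, consider entropic regression with data $y_i>0$,
\[
V(x)=\sum_i\ip{b_i}x\Bigl(\log\frac{\ip{b_i}x}{y_i}-1\Bigr)+s\sum_jx_j\log x_j,\qquad\phi(x)=\sum_jx_j\log x_j.
\]
The Cauchy--Schwarz inequality gives $\alpha=s$ and $\beta=s+\max_j\sum_ib_{ij}$. This mirror map is not self-concordant for any $M$. Theorem~\ref{thm:general} nevertheless gives $\tO(\beta d/s)$ gradient evaluations.

\appendix

\section{Open questions}\label{app:open}

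\begin{enumerate}
\item Does $\tO(\kappa\sqrt d)$ hold for every mirror map, or at least for every self-concordant one with $M^2=O(\beta)$? Our exponent $2/3$ comes from the term $MD_\phi$ in Lemma~\ref{lem:grad}, and that term cannot be removed. For the self-concordant function $\phi(u,s)=\|u\|^2/s-\log s$ and the points $x=(u,1)$, $z=(0,1)$, testing against the direction $x$ gives $\|\nabla\phi(x)-\nabla\phi(z)\|_{x,*}\ge\|u\|^2=D_\phi(x,z)$.
\item For which mirror maps can the query-free steps be carried out in time comparable to a gradient evaluation?
\end{enumerate}

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

Replace $\phi$ by $\beta\phi$, so that $\beta=1$, $R\ge1$ and $\bar\alpha\le2$. Put $\Lambda:=\log(2dR/\eps)$. We will use the elementary estimates of Lemma~\ref{lem:scaling} several times.

\subsection{Truncation}

Let $S:=\{x\in\sQ:\phi(x)\le R\}$. This set is bounded, because $x_0$ is the unique minimizer of $\phi$.

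\begin{lemma}\label{lem:trunc}
From the single query $\nabla V(x_0)$ one can construct convex bodies $K\subset K'\subset S$ and a number $\tau\in(0,1)$ with $\log(1/\tau)=O(\Lambda)$ such that:
\begin{enumerate}
\item[(i)] $\log(1/\pi(K))\le\eps/2$;
\item[(ii)] the point $x+\tau(x-x')$ lies in $K'$ if $x,x'\in K$, and in $S$ if $x,x'\in K'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell(x):=\ip{\nabla V(x_0)}x-\inf_{z\in S}\ip{\nabla V(x_0)}z$. After adding a constant to $V$, we have $\ell\le V\le\ell+R$ on $S$. Put $R_1:=2(R+d+\log(8/\eps))$ and $K_0:=\{x\in S:\ell(x)\le R_1\}$. By Lemma~\ref{lem:scaling}(b),
\[
\int_{S\setminus K_0}e^{-V}\le2^de^{-R_1/2}\int_Se^{-\ell}\le2^de^{R-R_1/2}\int_Se^{-V}.
\]
Thus $\pi(K_0)\ge1-\eps/4$. Moreover, $\osc_{K_0}V\le R_2:=R+R_1$.

Take the centroid of $K_0$ as the origin, and define
\[
\delta:=\frac\eps{8(d+R_2)},\qquad K:=(1-\delta)\overline{K_0},\qquad K':=(1-\delta/2)\overline{K_0},\qquad\tau:=\frac\delta{2d+2}.
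\]
By convexity, $V((1-\delta)x)\le V(x)+\delta R_2$ on $K_0$. Therefore $\pi(K)\ge(1-\delta)^de^{-\delta R_2}\pi(K_0)\ge1-3\eps/8$, which gives (i). A convex body with centroid $0$ satisfies $-K\subseteq dK$. Hence $x+\tau(x-x')\in(1+\delta/2)K\subseteq K'$ for $x,x'\in K$. In the same way, this point lies in $(1+\delta/2)K'\subseteq K_0$ for $x,x'\in K'$.
\end{proof}

\subsection{Every mirror map is nearly a log-Laplace transform}

\begin{lemma}\label{lem:llt}
For $\lambda\ge1$, the function $\psi$ in~\eqref{eq:psi} satisfies $\osc_{K'}(\psi-\lambda\phi)\le\Delta:=1+d\log(2\lambda R/\tau)$.
\end{lemma}
\begin{proof}
Let $G_x(y):=\lambda\phi(x)+\lambda\phi^\star(y/\lambda)-\ip xy$. This function is convex in $y$ and has minimum $0$, and $e^{\psi(x)-\lambda\phi(x)}=\int e^{-G_x}$. Given $x,x'\in K'$, Lemma~\ref{lem:trunc} lets us write $x=(1-s)x''+sx'$ with $x''\in S$ and $s=\tau/(1+\tau)\ge\tau/2$. Since $0\le\phi\le R$ on $S$,
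\[
G_x\ge(1-s)G_{x''}+sG_{x'}-\lambda R\ge sG_{x'}-\lambda R.
\]
As $G_x\ge0$ and $\lambda R\ge1$, it follows that $G_x\ge G_x/(\lambda R)\ge\frac s{\lambda R}G_{x'}-1$. Lemma~\ref{lem:scaling}(a) now gives $\int e^{-G_x}\le e\,(\lambda R/s)^d\int e^{-G_{x'}}$.
\end{proof}

We fix $\lambda=Cd\Lambda$, with $C$ large enough that
\begin{align}\label{eq:lambda}
\lambda\ge4\Delta+2d+2.
\end{align}
If $g$ is convex and $x,x'\in K$, then Lemma~\ref{lem:trunc}(ii) gives $\ip{\nabla g(x)}{x-x'}\le\tau^{-1}\osc_{K'}g$. Applying this to $\phi$ and to $\psi$, we obtain
\begin{align}\label{eq:diam}
\sup_{K\times K}D_\phi\le e^{O(\Lambda)},\qquad\sup_{K\times K}D_\psi\le e^{O(\Lambda)}.
\end{align}

\subsection{Exact implementation of one iteration}\label{app:backward}

\begin{lemma}\label{lem:backward}
Suppose that $U=f+(a/\lambda)\psi$, where $0\le a\le2$ and $0\le D_f\le D_\phi$. For every $y$, one can sample exactly from $q_y$ with $O(\Lambda)$ expected queries to $\nabla f$.
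\end{lemma}
\begin{proof}
Put $\lambda':=\lambda+a$ and $F:=f+\lambda'\phi-\ip y\cdot$. Then $q_y\propto e^{-F-g}\mathbf 1_K$, where $g:=(1+a/\lambda)(\psi-\lambda\phi)$ is known and $\osc_Kg\le2\Delta$. For $z\in K$, the function $F_z:=F-D_f(\cdot,z)$ is determined up to a constant by $\nabla f(z)$. It satisfies $F_z\le F\le F_z+D_\phi(\cdot,z)$.

\emph{Choice of $z$.} Starting from any $z_0\in K$, run mirror descent: $z_{k+1}:=\argmin_K\{F_{z_k}+D_\phi(\cdot,z_k)\}$. The objective has Bregman divergence $(\lambda'+1)D_\phi$. First-order optimality therefore gives, for all $x\in K$,
\[
F(z_{k+1})+(\lambda'+1)D_\phi(x,z_{k+1})\le F(x)+D_\phi(x,z_k).
\]
Iterating, we get $D_\phi(x,z_k)\le(\lambda'+1)^{-k}D_\phi(x,z_0)+(F(x)-\min_KF)/\lambda'$. By~\eqref{eq:diam}, after $O(\Lambda)$ steps we reach a point $z$ with $\lambda'D_\phi(\cdot,z)\le1+F-\min_KF$ on $K$. Consequently,
\[
(\lambda'-1)\,D_\phi(\cdot,z)\le1+F_z-\min_KF_z\qquad\text{on }K.
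\]

\emph{Proposal.} Draw $X$ from the known density proportional to $e^{-F_z-g}\mathbf 1_K$. Lemma~\ref{lem:scaling}(d) and~\eqref{eq:lambda} give
\[
\E D_\phi(X,z)\le\frac{1+4\Delta+2d}{\lambda'-1}\le1.
\]
If we accept $X$ with probability $e^{-D_f(X,z)}$, then the accepted point has law $q_y$. By Jensen's inequality, each trial succeeds with probability at least $1/e$.

\emph{Acceptance test.} For $r\in[0,1]$, let $\iota_f(r):=\ip{\nabla f(z+r(X-z))-\nabla f(z)}{X-z}$, and define $\iota_\phi$ in the same way. Then $0\le\iota_f\le\iota_\phi$ and $\int_0^1\iota_f=D_f(X,z)$. Generate a Poisson process on $[0,1]$ with intensity $\iota_\phi$, and keep each point $r$ with probability $\iota_f(r)/\iota_\phi(r)$. Accept if no point is kept, which has probability $e^{-D_f(X,z)}$. A trial uses $\E D_\phi(X,z)\le1$ queries on average, and Wald's identity completes the proof.
\end{proof}

\subsection{Conclusion}

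Take $U$ as in~\eqref{eq:U} with $a=\bar\alpha$. Lemma~\ref{lem:backward} applies with $f=V-\alpha\phi$, and Corollary~\ref{cor:evi} applies with $\delta=\bar\alpha/\lambda$. By~\eqref{eq:diam}, after $N=O(\lambda\Lambda/\bar\alpha)$ iterations we have $\KL{\mu_N}{\widetilde\pi}\le\eps/(2e^2)$. These iterations cost $O(d\Lambda^3/\bar\alpha)$ expected queries.

The function $U-V=\phi/R+(\bar\alpha/\lambda)(\psi-\lambda\phi)$ has oscillation at most $2$ on $K$. So the final test accepts with probability at least $e^{-2}$. Conditionally on acceptance, it turns $\widetilde\pi$ into $\pi_K$ and $\mu_N$ into $\widehat\mu$. The chain rule for the pair formed by the point and the outcome of the test gives $e^{-2}\,\KL{\widehat\mu}{\pi_K}\le\KL{\mu_N}{\widetilde\pi}$. Hence
\[
\KL{\widehat\mu}\pi=\KL{\widehat\mu}{\pi_K}+\log\frac1{\pi(K)}\le\eps.\tag*{$\square$}
\]

\section{Proofs of Theorems~\ref{thm:sc} and~\ref{thm:ridge}}\label{app:sc}

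Both theorems follow from a statement in total variation. We speak of the \emph{ridge case} when Assumption~\ref{as:ridge} is in force, and otherwise we set $m=1$.

\begin{proposition}\label{prop:tv}
Suppose that Assumptions~\ref{as:rel} and~\ref{as:sc} hold with $0<\alpha\le\beta=1$ and $M^2\le d$. Suppose also that $\E_\pi D_\phi(\cdot,x_0)\le D$, where $D\ge1$. For $\eta\in(0,1/2]$ and a large universal constant $C_0$, put
\[
\Lambda:=C_0\log\frac{2dmD}{\alpha\eta},\qquad
\rho:=\begin{cases}\sqrt d+(Md)^{2/3}&\text{in general},\\ \sqrt d+M^2+M\sqrt{\alpha d}&\text{in the ridge case}.\end{cases}
\]
Then $O(\Lambda^5\rho/\alpha)$ expected queries suffice to sample within total variation distance $\eta$ of $\pi$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:sc} and~\ref{thm:ridge}]
If $M^2>\beta d$, both theorems follow from Theorem~\ref{thm:general}. Otherwise, let $V':=V+\phi/R$, which is $\bar\alpha$-convex and $2\beta$-smooth relative to $\phi$. The density $\pi'\propto e^{-V'}$ satisfies $\E_{\pi'}\phi\le2R$, because $\phi e^{-\phi/R}\le R/e$ and $\E_\pi e^{-\phi/R}\ge1/(2e)$. We apply Proposition~\ref{prop:tv} to $V'$ and the mirror map $2\beta\phi$, whose self-concordance constant is $M/\sqrt{2\beta}$. Its cost is then of the order claimed in the theorems.

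Let $K$ and $\psi$ be as in Appendix~\ref{app:general}. Accept the output $X$ with probability $\mathbf 1_K(X)\,e^{\phi(X)/R-1}$, and repeat until acceptance. For $X\sim\pi'$, this test succeeds with probability at least $1/(2e)$ and yields $\pi_K$. So, for small $\eta$, after $O(1)$ expected repetitions we obtain a law $\nu$ on $K$ with $\|\nu-\pi_K\|_{\rm TV}\le C\eta$.

Finally, perform one iteration of~\eqref{eq:mps} with $U=V$, using Lemma~\ref{lem:backward} with $a=0$. By Theorem~\ref{thm:evi} and a maximal coupling,
\[
\KL{\nu^+}{\pi_K}\le\cD_\psi(\pi_K,\nu)\le C\eta\sup_{K\times K}D_\psi.
\]
By~\eqref{eq:diam}, this is at most $\eps/2$ for some $\eta$ with $\log(1/\eta)=O(\log(2d\beta R/\eps))$. Lemma~\ref{lem:trunc}(i) then gives $\KL{\nu^+}\pi\le\eps$.
\end{proof}

In the rest of this appendix we prove Proposition~\ref{prop:tv}. Inequalities that require $\Lambda$ to be large are ensured by the choice of $C_0$.

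\subsection{Preliminaries on the diffusion}

We use the following standard facts~\cite[\S5.1]{Nes18}. If $M\|z-x\|_x\le1/2$, then $z\in\sQ$ and $\frac14H(x)\preceq H(z)\preceq4H(x)$. The bound $M^2D_\phi(z,x)\ge r-\log(1+r)$, where $r=M\|z-x\|_x$, implies
\begin{align}\label{eq:normD}
\|z-x\|_x^2\le4D_\phi(z,x)+4M^2D_\phi(z,x)^2.
\end{align}
The conjugate $\phi^\star$ is also self-concordant. Therefore $D_\phi(z,\cdot)$ has compact sublevel sets in $\sQ$.

In the coordinate $y=\nabla\phi(x)$, the coefficients of~\ref{eq:mld} are locally Lipschitz. Its generator is
\[
\cL u=\tr(H\nabla_y^2u)-\ip{\nabla V}{\nabla_yu}=e^V\operatorname{div}_x(e^{-V}H^{-1}\nabla_xu).
\]
Since $D_\phi(z,x)=\phi^\star(y)-\ip zy+\phi(z)$, we have
\begin{align}\label{eq:lyap}
[\cL D_\phi(z,\cdot)](x)=d+\ip{\nabla V(x)}{z-x}\le d+V(z)-\min V.
\end{align}
Hence the diffusion does not explode. By the divergence form of $\cL$, it is reversible with respect to $\pi$. We write $P_t$ for its semigroup. We also recall that a continuous local martingale $N$ with $N_0=0$ satisfies
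\begin{align}\label{eq:mart}
\PP\Bigl(\sup_{s\le t}N_s\ge u,\ \langle N\rangle_t\le v\Bigr)\le e^{-u^2/(2v)}.
\end{align}

The next lemma is the continuous-time form of the analysis in~\cite{AC21}; see also~\cite[\S5]{CCRZ26}. We give a proof by the Alexandrov--Bakelman--Pucci method, which avoids differentiating a transport cost.

\begin{lemma}[Mixing]\label{lem:mix}
Let $c_t:=(e^{\alpha t}-1)/\alpha$. Then $\KL{\delta_xP_T}\pi\le c_T^{-1}\int D_\phi(z,x)\,\pi(\dd z)$ for all $x\in\sQ$ and $T>0$.
\end{lemma}
\begin{proof}
Let $G$ be bounded and continuous with $\int e^G\dd\pi\le1$. Put $g_t:=P_tG$ and $b_t:=c_tg_t$. By Jensen's inequality, $\int e^{g_t}\dd\pi\le1$. By interior parabolic regularity, $b$ is $C^{1,2}$ for $t>0$, and $\partial_tb=g+\alpha b+\cL b$. Define
\[
v_t(z):=\max_{x\in\sQ}\{b_t(x)-D_\phi(z,x)\}.
\]
The maximum is attained, and for $t\le T$ the maximizers lie in a compact set that depends only on $z$. Thus $v_t(z)$ is locally Lipschitz in $t>0$, and $|v_t|\le c_t\|G\|_\infty$. Wherever $\partial_tv_t(z)$ exists, it equals $\partial_tb_t(x)$ at any maximizer $x$.

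Consider the $C^1$ map $S_t:=\nabla_y(\phi^\star-b_t)$, viewed as a function of $x$. At a maximizer we have $S_t(x)=z$ and $\nabla_y^2(\phi^\star-b_t)\succeq0$. Hence $\nabla_xS_t=\nabla_y^2(\phi^\star-b_t)\,H$ has nonnegative eigenvalues there. By Sard's theorem, they are positive for almost every $z$. For such $z$,
\[
\cL b_t(x)=d-\tr\nabla_xS_t+\ip{\nabla V(x)}{z-x}\le-\log\det\nabla_xS_t+V(z)-V(x)-\alpha D_\phi(z,x).
\]
It follows that
\[
e^{(\partial_tv_t-\alpha v_t)(z)}\,\pi(z)\le\frac{e^{g_t(x)}\,\pi(x)}{\det\nabla_xS_t(x)}.
\]
The area formula now gives $\int e^{\partial_tv_t-\alpha v_t}\dd\pi\le1$ for almost every $t$. Apply Jensen's inequality on $[s,T]$ with weights proportional to $e^{\alpha(T-t)}$, and let $s\downarrow0$. This yields $\int e^{v_T/c_T}\dd\pi\le1$, and hence $\int v_T\,\dd\pi\le0$. By the definition of $v_T$, we conclude that $c_TP_TG(x)\le\int D_\phi(z,x)\,\pi(\dd z)$ for every $x$. The lemma follows from the Donsker--Varadhan formula.
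\end{proof}

\begin{lemma}[Initialization]\label{lem:init}
With $O(\Lambda/\alpha)$ queries, one can find a known density $\mu_0$ such that $\mu_0\le e^{d\Lambda}\pi$ and $\iint D_\phi(z,x)\,\pi(\dd z)\,\mu_0(\dd x)\le4d/\alpha$.
\end{lemma}
\begin{proof}
Normalize $V$ so that $\int e^{-V}=1$. For $z\in\sQ$, let $W_z:=V(z)+\ip{\nabla V(z)}{\cdot-z}+D_\phi(\cdot,z)$. Then $V\le W_z\le V+(1-\alpha)D_\phi(\cdot,z)$. Run mirror descent, $z_{k+1}:=\argmin W_{z_k}$, from $z_0=x_0$. Since $W_{z_k}=W_{z_k}(z_{k+1})+D_\phi(\cdot,z_{k+1})$, the values $V(z_k)$ are nonincreasing and
\[
D_\phi(x,z_{k+1})\le(1-\alpha)D_\phi(x,z_k)+V(x)-V(z_{k+1}).
\]
Let $z:=z_k$ with $k=\lceil\Lambda/\alpha\rceil$. Iterating the last display and integrating against $\pi$, we obtain
\[
0\le\E_\pi D_\phi(\cdot,z)\le1+w\,(\E_\pi V-V(z))\qquad\text{for some }w\in[1,1/\alpha].
\]
Thus $V(z)\le\E_\pi V+1$. Lemma~\ref{lem:scaling}(b) also gives $\E_\pi D_\phi(\cdot,z)\le2d/\alpha$.

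Take $\mu_0\propto e^{-W_z}$. Substituting $x\mapsto z+\alpha(x-z)$, and using convexity and then Jensen's inequality, we find
\[
\int e^{-W_z}\ge\alpha^d\int e^{-(1-\alpha)V(z)-\alpha W_z}\ge\alpha^d\exp\bigl((1-\alpha)(\E_\pi V-V(z))-\alpha\,\E_\pi[W_z-V]\bigr)\ge\alpha^de^{-1-2d}.
\]
As $W_z\ge V$, this proves the first claim. Finally, $D_\phi=D_{W_z}$. By Lemma~\ref{lem:scaling}(b) and (c), the double integral is at most $\E_\pi W_z-\min V+d\le2d/\alpha+2d$.
\end{proof}

\subsection{Windows}

We fix the parameters
\[
A:=d\Lambda^2,\qquad h:=\frac1{\Lambda^4\rho},\qquad J:=\lceil\Lambda\rceil,\qquad h_l:=2^{-l}h\quad(0\le l\le J).
\]
Let $T\in[\Lambda/\alpha,2\Lambda/\alpha]$ be a multiple of $h$, and put $n:=T/h$. The \emph{grid} consists of the multiples of $h_J$ in $[0,T]$. Because $M^2\le d$, in both cases we have
\begin{align}\label{eq:rho}
\max\{M^2,M\sqrt{\alpha d}\}\le\rho\le3d.
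\end{align}
In particular, the grid has at most $e^{2\Lambda}$ points, and $M^2Ah_J\le1/36$. By Lemmas~\ref{lem:mix} and~\ref{lem:init} and Pinsker's inequality, $\|\mu_0P_T-\pi\|_{\rm TV}\le\eta/2$. It remains to simulate the diffusion from $\mu_0$ up to time $T$.

In the ridge case, put $u_j(x):=\int^{\ip{a_j}x}\sqrt{\varphi_j''}$. Each $u_j$ is $C^2$, and $\|\nabla u_j(x)\|_{x,*}\le1$.

We divide a path into consecutive \emph{windows}. A window that starts at the grid time $t_0$ ends at the first grid time $t>t_0$ at which one of the following holds:
\begin{enumerate}
\item[(W1)] $t=t_0+h$ or $t=T$;
\item[(W2)] $D_\phi(X_t,X_s)>A(t-s)$ for some grid time $s\in[t_0,t)$;
\item[(W3)] (in the ridge case only) $|u_j(X_t)-u_j(X_{t_0})|>1/(2M)$ for some $j$.
\end{enumerate}
These conditions can be checked without queries.

\begin{lemma}[Few windows]\label{lem:windows}
Run~\ref{eq:mld} from $\mu_0$. With probability at least $1-e^{-c\Lambda^2}$, there are at most $4n$ windows, and
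\begin{align}\label{eq:fine}
D_\phi(X_t,X_r)\le Ah_J\qquad\text{for all grid times $t<T$ and all }r\in[t,t+h_J].
\end{align}
\end{lemma}
\begin{proof}
Call a point $x$ \emph{low} if $V(x)-\min V\le A/8$. The law of the process is at most $e^{d\Lambda}$ times the stationary law. By Lemma~\ref{lem:scaling}(b) and a union bound, $X_t$ is low at all grid times, except with probability $e^{-cA}$.

Start the diffusion at a low point $x$, and fix $s>0$. By~\eqref{eq:lyap}, the process $D_\phi(x,X_r)$ has drift at most $A/4$. Its quadratic variation grows at rate $2\|X_r-x\|_{X_r}^2$. By~\eqref{eq:normD}, this rate is at most $8(As+M^2A^2s^2)$ until the process reaches the level $As$. Hence~\eqref{eq:mart} gives
\begin{align}\label{eq:disp}
\PP_x\Bigl(\sup_{r\le s}D_\phi(x,X_r)\ge As\Bigr)\le\exp\bigl(-c\min\{A,1/(M^2s)\}\bigr).
\end{align}
Taking $s=h_J$ and a union bound proves~\eqref{eq:fine}.

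Put $\xi:=\min\{A,1/(M^2h)\}$. By~\eqref{eq:rho}, we have $\xi\ge\Lambda^2$ and $n\xi\ge d\Lambda^3$.

Suppose that the process is low at all grid times and that $n$ windows end by (W2). Then there are $n$ non-overlapping grid intervals $[s_i,t_i]$, of length at most $h$, with $X_{t_i}$ low and $D_\phi(X_{t_i},X_{s_i})>A(t_i-s_i)$. Fix these intervals, and consider the \emph{stationary} process. Its time reversal is the same diffusion. By the Markov property of the reversed process and~\eqref{eq:disp}, the event has probability at most $e^{-cn\xi}$. There are at most $e^{4n\Lambda}$ choices of intervals. So, starting from $\mu_0$, the probability is at most $\exp(d\Lambda+4n\Lambda-cn\xi)\le e^{-\Lambda^2}$.

Now suppose that $n$ windows end by (W3). Then there are non-overlapping grid intervals, indices $j_i$ and signs $\epsilon_i$ such that
\[
\Sigma:=\sum_{i=1}^n\epsilon_i\bigl(u_{j_i}(X_{t_i})-u_{j_i}(X_{s_i})\bigr)>\frac n{2M}.
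\]
Fix these data, and use the decomposition of Lyons and Zheng~\cite{LZ88} for the stationary process. That is, apply It\^o's formula on each interval both forward and backward in time, and subtract. The drift terms cancel, so $\Sigma=\frac12(N-\overline N)$, where $N$ and $\overline N$ are the terminal values of a forward and a backward martingale. Each has quadratic variation at most $2T$. By~\eqref{eq:mart}, the event has probability at most
\[
2\exp\Bigl(-\frac{n^2}{16M^2T}\Bigr)=2\exp\Bigl(-\frac n{16M^2h}\Bigr)\le2e^{-n\xi/16}.
\]
There are at most $(2m)^ne^{4n\Lambda}$ choices of the data, and we conclude as before. Finally, at most $n+1$ windows end by (W1).
\end{proof}

\begin{lemma}[Variation of the gradient]\label{lem:grad}
For all $x,z\in\sQ$,
\[
\|\nabla V(x)-\nabla V(z)\|_{x,*}\le3\sqrt{D_\phi(x,z)}+2MD_\phi(x,z).
\]
In the ridge case, if $\max_j|u_j(x)-u_j(z)|\le1/M$, then the left side is at most $C\sqrt{D_\phi(x,z)}$.
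\end{lemma}
\begin{proof}
Let $f:=D_V(\cdot,z)$, and let $\|u\|_x=r\le1/(2M)$. Then
\[
0\le f(x-u)\le f(x)-\ip{\nabla f(x)}u+D_\phi(x-u,x)\le D_\phi(x,z)-\ip{\nabla f(x)}u+2r^2.
\]
So $\|\nabla f(x)\|_{x,*}\le D_\phi(x,z)/r+2r$. For $x\ne z$, take $r=\min\{\sqrt{D_\phi(x,z)},1/(2M)\}$.

In the ridge case, self-concordance of $\varphi_j$ says that $\log\varphi_j''$ is $2M$-Lipschitz as a function of $u_j$. Also, $u_j$ is monotone along the segment $[z,x]$. Hence $e^{-2}H(x)\preceq H\preceq e^2H(x)$ on this segment. Together with $0\preceq\nabla^2V\preceq H$, this gives $\|\nabla f(x)\|_{x,*}\le e^2\|x-z\|_x\le C\sqrt{D_\phi(x,z)}$.
\end{proof}

Consider one window. Shift time so that it starts at $0$, and let $\sigma\le h$ be its length. For $r\in[0,\sigma)$ and $0\le l\le J$, put
\[
g_r:=\nabla V(X_r),\qquad\theta^l_r:=\nabla V\bigl(X_{h_l\lfloor r/h_l\rfloor}\bigr).
\]
We claim that, on the event~\eqref{eq:fine},
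\begin{align}\label{eq:Gamma}
\|\theta_r^l-g_r\|_{X_r,*}\le\Gamma\sqrt{h_l},\qquad\text{for a deterministic $\Gamma$ with }\Gamma h\le C\Lambda^{-3}.
\end{align}
To see this, let $t$ be the last grid time with $t\le r$. By~\eqref{eq:fine} and~\eqref{eq:normD}, $\|X_t-X_r\|_{X_r}\le3\sqrt{Ah_J}\le1/(2M)$. Hence $\|g_t-g_r\|_{X_r,*}\le12\sqrt{Ah_J}$ and $\|\cdot\|_{X_r,*}\le2\|\cdot\|_{X_t,*}$. Since $t<\sigma$, neither (W2) nor (W3) has occurred by time $t$. So we may apply Lemma~\ref{lem:grad} to $x=X_t$ and $z=X_{h_l\lfloor r/h_l\rfloor}$, for which $D_\phi(x,z)\le Ah_l$. This gives the first inequality in~\eqref{eq:Gamma}, with $\Gamma=C(\sqrt A+MA\sqrt h)$ in general and $\Gamma=C\sqrt A$ in the ridge case. The bound on $\Gamma h$ follows from the definition of $\rho$.

\subsection{Simulation of a window}\label{app:sim}

Let $\PP$ be the law of~\ref{eq:mld} over a window started at $x$. Let $\QQ$ be the corresponding law when the drift is frozen at $-\nabla V(x)$. Paths under $\QQ$ may explode. Define
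\[
I_t(\theta):=-\frac12\int_0^t\ip{H(X_r)^{-1}\theta_r}{\dd Y_r}-\frac14\int_0^t\|\theta_r\|_{X_r,*}^2\,\dd r.
\]
By Girsanov's theorem, up to the exit time from any compact subset of $\sQ$, the two laws are equivalent and $\log(\dd\PP/\dd\QQ)=I(g)-I(\theta^0)$.

We expand this log-likelihood over dyadic scales, in the manner of multilevel estimators~\cite{RG15}. For $0\le l<J$ and $0\le i<2^l$, let $Z_{l,i}(t)$ be the increment of $I(\theta^{l+1})-I(\theta^l)$ over $[ih_l,(i+1)h_l]\cap[0,t]$. Let $Z_*:=I(g)-I(\theta^J)$. Then
\[
I(g)-I(\theta^0)=\sum_{l,i}Z_{l,i}+Z_*.
\]
Given the path, each $Z_{l,i}(\sigma)$ can be computed from two gradient queries. We assign the weights $w_{l,i}:=2^{-l}/J$, which sum to $1$, and $w_*:=2^{-J/2}$.

\medskip\noindent\emph{The procedure.}
Draw a path from $\QQ$. If it explodes before the window ends, abort the whole run and output $x_0$. Otherwise, draw independent uniform variables $\upsilon_{l,i}\in[0,1]$. Accept the path if
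\[
\upsilon_{l,i}\le\exp\bigl(\overline Z_{l,i}-w_{l,i}\bigr)\qquad\text{for all }l,i,
\]
where $\overline Z_{l,i}$ is $Z_{l,i}(\sigma)$ clipped to $[-w_{l,i},w_{l,i}]$. If the path is rejected, try again.

A test passes automatically unless $\upsilon_{l,i}>e^{-2w_{l,i}}$. So $Z_{l,i}$ has to be computed with probability at most $2w_{l,i}$. Each trial ends the loop with probability at least $e^{-2}$. A window therefore costs $O(1)$ expected queries, from any starting point.

Let $\cG$ be the event that the path does not explode during the window, and that $|Z_{l,i}(t)|<w_{l,i}$ and $|Z_*(t)|<w_*$ for all $l,i$ and all $t\le\sigma$.

\begin{lemma}\label{lem:sim}
The law produced by the procedure is within total variation distance $C(w_*+\PP(\cG^c))$ of $\PP$.
\end{lemma}
\begin{proof}
Let $\zeta$ be the first time at which one of the inequalities defining $\cG$ fails. Let $\zeta_k$ be the exit times from a compact exhaustion of $\sQ$. The processes $Z$ are continuous, so $\dd\QQ/\dd\PP\le e^{1+w_*}\le e^2$ up to time $\sigma\wedge\zeta\wedge\zeta_k$. Therefore
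\[
\QQ(\cG^c)\le\QQ(\zeta\wedge\zeta_k\le\sigma)\le e^2\,\PP(\zeta\wedge\zeta_k\le\sigma)\longrightarrow e^2\,\PP(\cG^c)\qquad\text{as }k\to\infty.
\]
Let $\mathbb A\le\QQ$ be the law of one trial, restricted to the event that it ends the loop. On $\cG$ there is no clipping, so $e\,\dd\mathbb A=e^{-Z_*(\sigma)}\,\dd\PP$ there. Thus $e\mathbb A-\PP$ has total variation norm at most $C(w_*+\PP(\cG^c))$. Normalizing $e\mathbb A$ at most doubles this bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tv}]
Draw $X_0\sim\mu_0$, simulate consecutive windows, and output $X_T$. Abort if $4n$ windows do not reach time $T$. The expected number of queries is $O(n+\Lambda/\alpha)=O(\Lambda^5\rho/\alpha)$.

To bound the error, consider the true diffusion, and let $\cG_k$ be the event $\cG$ for its $k$th window. Under the true law,
\[
\dd I_r(\theta^l)-\dd I_r(g)=-\frac1{\sqrt2}\ip{H(X_r)^{-1/2}(\theta_r^l-g_r)}{\dd B_r}-\frac14\|\theta_r^l-g_r\|_{X_r,*}^2\,\dd r.
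\]
On the event~\eqref{eq:fine}, the bound~\eqref{eq:Gamma} shows that the drift and the quadratic variation of $Z_{l,i}$ are both at most $C\Gamma^2h_l^2\le C4^{-l}\Lambda^{-6}$. For $Z_*$, they are at most $C\Gamma^2h_Jh\le C2^{-J}\Lambda^{-6}$. By~\eqref{eq:mart}, a union bound over the $2^J$ processes, and Lemma~\ref{lem:windows}, we get $\PP(\cG_k^c)\le e^{-c\Lambda^2}$ for every $k$.

Now couple the algorithm with the true diffusion, one window at a time. By Lemmas~\ref{lem:windows} and~\ref{lem:sim}, the two disagree with probability at most
\[
e^{-c\Lambda^2}+Cn\bigl(2^{-J/2}+e^{-c\Lambda^2}\bigr)\le\eta/2,
\]
where we used $n\le6\Lambda^5d/\alpha$. Since $\|\mu_0P_T-\pi\|_{\rm TV}\le\eta/2$, the proof is complete.
\end{proof}

\section{Auxiliary results}\label{app:aux}

The following estimates are classical.

\begin{lemma}\label{lem:scaling}
Let $G$ be convex on a convex set $\Omega\subseteq\R^d$ with nonempty interior, with $\inf G=0$ and $\int_\Omega e^{-G}<\infty$. Let $X$ have density proportional to $e^{-G}$ on $\Omega$.
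\begin{enumerate}
\item[(a)] For $0<r\le1$, $\int_\Omega e^{-rG}\le r^{-d}\int_\Omega e^{-G}$.
\item[(b)] $\E G(X)\le d$ and $\PP(G(X)>u)\le2^de^{-u/2}$.
\item[(c)] If $G$ is differentiable, then $\E\ip{\nabla G(X)}{X-z}\le d$ for every $z\in\Omega$.
\item[(d)] If $\nu\propto e^{-G-g}$ and $\osc_\Omega g\le\omega$, then $\E_\nu G\le2\omega+2d$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z\in\Omega$, a change of variables gives $\E\exp\bigl(G(X)-G(z+r(X-z))\bigr)\le r^{-d}$. Convexity and the limit $G(z)\to0$ give (a). Jensen's inequality, division by $1-r$, and monotone convergence as $r\uparrow1$ give (c). Part (b) follows from (a), by Jensen's inequality as $r\uparrow1$ and by Markov's inequality at $r=1/2$. For (d), the KL divergence of $\nu$ from the law of $X$ is at most $\omega$. The Donsker--Varadhan inequality then gives $\frac12\E_\nu G\le\omega+\log\E e^{G(X)/2}\le\omega+d\log2$.
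\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
We follow the Pr\'ekopa--Leindler argument of~\cite{BL00}. Let $f,g$ be continuous functions on $K$ with $f(x')+g(x)\le D_W(x',x)$. For $r\in(0,1)$ and $z=(1-r)x+rx'$, we have
\[
(1-r)W(x)+rW(x')-W(z)=rD_W(x',x)-D_W(z,x)\ge r\bigl(f(x')+g(x)-\omega(r)\bigr).
\]
Here $\omega(r)\to0$ as $r\to0$, by the uniform continuity of $\nabla W$ on $K$. The Pr\'ekopa--Leindler inequality gives
\[
\Bigl(\int e^{rg/(1-r)}\,\dd q\Bigr)^{1-r}\Bigl(\int e^{f-\omega(r)}\,\dd q\Bigr)^r\le1.
\]
Apply Jensen's inequality to the first factor, and let $r\to0$. This gives $\int g\,\dd q+\log\int e^f\dd q\le0$. By the Donsker--Varadhan inequality, $\int f\,\dd\sigma+\int g\,\dd q\le\KL\sigma q$. Kantorovich duality finishes the proof.
\end{proof}

\end{document}
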